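\documentclass{amsart}
\usepackage[hmargin=30mm, vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\inv}{^{-1}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{L}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\evol}{evol}

\begin{document}

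\title{Semidirect half-Lie groups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E65, 58B25}
\keywords{Half-Lie group, regular Lie group, Trotter formula, smooth vector}

\begin{abstract}
Let a Banach--Lie group $G$ act continuously by automorphisms on a Banach--Lie group $N$, and let $H=N\rtimes G$. We give short proofs of the main results of Marquis and Neeb on these groups: (a) $H$ is $R$-regular; (b) $H$ has the Trotter and strong Trotter properties; (c) the smooth elements of $N$ form a Fr\'echet--Lie group $N^\infty$ on which $G$ acts smoothly; (d) $N^\infty\rtimes G$ is $R$-regular with a smooth evolution map. Our proof of (b) involves no estimates, and applies to all finite products of curves that are differentiable at the single point $0$. Statements (c) and (d) are two applications of one observation on local inverses of equivariant maps.
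\end{abstract}

\maketitle

\section{Introduction}

A topological group with a smooth manifold structure for which the left translations are smooth is called a \emph{half-Lie group}, a name that comes from \cite{KMR15}. Up to exchanging left and right, groups of diffeomorphisms of finite regularity are of this kind. Continuous actions provide further examples. Throughout this paper, $G$ and $N$ are Banach--Lie groups with Lie algebras $\g$ and $\n$, and $\pi\co G\to\Aut(N)$ is a homomorphism such that $(g,a)\mapsto\pi(g)a$ is continuous on $G\times N$. The manifold $N\times G$, with the product
$$(a_1,g_1)(a_2,g_2)=(a_1\cdot\pi(g_1)a_2,\ g_1g_2),$$
is then a half-Lie group $H=N\rtimes_\pi G$, with tangent space $\hh=\n\times\g$ at the identity.

T.~Marquis and K.-H.~Neeb \cite{MN18} showed that much of Lie theory remains valid for $H$, although its right translations need not be differentiable. We give simpler proofs of all five theorems stated in the introduction of their paper.

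The first concerns the equation $\gamma'=\gamma.\xi$, $\gamma(0)=1$, on $I=[0,1]$. A group is \emph{$R$-regular} if this equation has a unique solution $\Evol(\xi)$ for each regulated function $\xi$, and $\Evol$ is continuous (see \S\ref{sec:evol}).

\begin{thmintro}\label{thm:A}
The group $H$ is $R$-regular.
\end{thmintro}

Taking $\xi$ constant, one obtains a continuous exponential function $\exp_H\co\hh\to H$.

\begin{thmintro}\label{thm:B}
Let $\gamma_1,\dots,\gamma_m\co I\to H$ be maps with $\gamma_j(0)=1$ that are differentiable at $0$. Then
$$\lim_{n\to\infty}\big(\gamma_1(\tfrac tn)\cdots\gamma_m(\tfrac tn)\big)^n=\exp_H\big(t(\gamma_1'(0)+\dots+\gamma_m'(0))\big),$$
uniformly for $t$ in compact subsets of $[0,\infty[$.
\end{thmintro}

For a single $C^1$-curve this is the \emph{strong Trotter property}. For two $C^1$ one-parameter groups it is the \emph{Trotter property}; negative $t$ are covered by passing to the curves $\gamma_j(-\,\cdot)$. These are the second and third theorems of \cite{MN18}. Their common generalisation \cite[Theorem~4.14]{MN18}, on pairs of $C^1$-curves subject to an extra condition $(\star)$, is also a special case of Theorem~\ref{thm:B}.

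The proof of that generalisation is the longest in \cite{MN18}. The obstacle is that $\gamma_1\gamma_2$ need not be $C^1$. Marquis and Neeb therefore construct a nearby $C^1$-curve, and compare the $n$-th powers of the two curves through eight claims on iterated products in $N$. We avoid the comparison by means of two remarks. First, differentiability \emph{at $0$} is preserved by products in $H$. Second, it is all that is needed, because the $N$-component of an $n$-th power in $H$ is exactly the endpoint of the evolution in $N$ of an explicit step function. The whole argument is in \S\ref{sec:trotter}.

The remaining two theorems concern the subgroup $N^\infty$ of those $a\in N$ for which $g\mapsto\pi(g)a$ is smooth. It is modelled on the space $\n^\infty$ of smooth vectors in $\n$ (see \S\ref{sec:vectors}).

\begin{thmintro}\label{thm:C}
There is a unique Fr\'echet--Lie group structure on $N^\infty$ for which $\exp_N\co\n^\infty\to N^\infty$ is a local diffeomorphism at $0$. The action of $G$ on $N^\infty$ is smooth, so that $H^\infty:=N^\infty\rtimes G$ is a Fr\'echet--Lie group.
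\end{thmintro}

\begin{thmintro}\label{thm:D}
The groups $N^\infty$ and $H^\infty$ are $R$-regular with smooth evolution maps, and have the strong Trotter and commutator properties.
\end{thmintro}

Both rest on the fact that a local inverse of an equivariant smooth map preserves smooth vectors. We apply it to the exponential function for Theorem~\ref{thm:C}, and to the logarithmic derivative for Theorem~\ref{thm:D}.

\medskip

No result of \cite{MN18} is used. Theorems~\ref{thm:A} and~\ref{thm:B} require only standard Banach--Lie theory and the basic properties of groups of absolutely continuous paths; we include a proof of the regularity of Banach--Lie groups. For Theorems~\ref{thm:C} and~\ref{thm:D} we also quote, as \cite{MN18} does, the general results recorded in Theorems~\ref{thm:Gl} and~\ref{thm:Ne}.

Several ideas come from earlier work. The formula \eqref{eq:evolH} for $\Evol_H$ is that of \cite{MN18}, and only its justification is shortened here. Lemmas~\ref{lem:cont} and~\ref{lem:linear} are versions of \cite[Lemmas~4.3 and~5.2]{MN18}, with direct proofs. The link between product integrals and Trotter formulas goes back to Omori, Maeda, Yoshioka and Kobayashi \cite{OMYK82}. Gl\"ockner \cite[\S12]{Gl15} and Hanusch \cite{Ha20} prove the strong Trotter property for Lie groups by writing $\gamma(t/n)^n$ as the endpoint of an evolution; they evolve the logarithmic derivative of $\gamma$, and so work with $C^1$-curves. The closest precedents for \S\ref{sec:trotter} are due to Neeb and Salmasian, who treat locally exponential groups in exponential coordinates \cite[Proposition~3.5]{NS13}, and semidirect products for smooth linear actions component by component \cite[Proposition~3.14]{NS13}. Finally, Bauer, Harms and Michor \cite{BHM25} study the $C^k$-elements, $1\le k\le\infty$, of any Banach half-Lie group with an invariant local addition. Using manifolds of equivariant maps, they obtain a generalisation of the Lie group $H^\infty$, and regularity of the groups of $C^k$-elements with respect to smooth curves.

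\section{Preliminaries}

\begin{notation}
Smoothness is understood as in \cite{Ne06}: all iterated directional derivatives exist and are continuous. For maps between Banach spaces this is equivalent to smoothness in the Fr\'echet sense. We write $g.x$ for the left translate of a tangent vector $x$ by $g$. We set $\dot\pi(g):=\Lie(\pi(g))$, so that
\begin{equation}\label{eq:nat}
\pi(g)\exp_N(v)=\exp_N(\dot\pi(g)v)\qquad(g\in G,\ v\in\n).
\end{equation}
Fr\'echet spaces and Fr\'echet--Lie groups are given compatible left invariant metrics.
\end{notation}

\subsection{Regulated functions}
A map from $I$ to a metric space is \emph{regulated} if it has one-sided limits at every point. The regulated maps into a Fr\'echet space $E$ are the uniform limits of step functions. Their classes modulo equality almost everywhere form a Fr\'echet space $R(I,E)$, which is Banach if $E$ is. We always use the representative that is right continuous on $[0,1[$ and left continuous at $1$. The topology of $R(I,E)$ is then that of uniform convergence.

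The following standard fact (compare \cite[Lemma~3.1]{NS13}) will be used repeatedly.

\begin{lemma}\label{lem:unif}
Let $f\co X\to Y$ be a continuous map of metric spaces and let $\xi\co I\to X$ be regulated. Then $f\circ\xi$ is regulated, and if $\xi_n\to\xi$ uniformly, then $f\circ\xi_n\to f\circ\xi$ uniformly.
\end{lemma}
\begin{proof}
The first assertion is clear. If the second fails, then along a subsequence there are $s_n\in I$ for which the distance from $f(\xi_n(s_n))$ to $f(\xi(s_n))$ is bounded away from $0$. We may assume that $(s_n)$ is constant or strictly monotone, so that $\xi(s_n)$ has a limit $w$. Then $\xi_n(s_n)\to w$ as well, contradicting the continuity of $f$ at $w$.
\end{proof}

\subsection{Evolution maps \texorpdfstring{(\cite[\S\S3--5]{Gl15})}{}}\label{sec:evol}
For $\xi\in R(I,E)$, put $(J\xi)(t):=\int_0^t\xi(s)\,ds$. A continuous curve in a Fr\'echet manifold is of class $AC_R$ if, piecewise and in charts, it is a primitive of a regulated function. For a Fr\'echet--Lie group $\Gamma$, let $P(\Gamma)$ be the set of $AC_R$-curves $\gamma\co I\to\Gamma$ with $\gamma(0)=1$. It is a Fr\'echet--Lie group under pointwise multiplication, modelled on $R(I,\Lie(\Gamma))$. If $\varphi$ is a diffeomorphism from an open $0$-neighbourhood in $\Lie(\Gamma)$ onto an open subset of $\Gamma$ with $\varphi(0)=1$, then $\xi\mapsto\varphi\circ J\xi$ is a local diffeomorphism at $0$ into $P(\Gamma)$. Convergence in $P(\Gamma)$ implies uniform convergence. As $H=N\times G$ as a manifold, $P(H)$ is the topological space $P(N)\times P(G)$.

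The \emph{logarithmic derivative} $\delta(\gamma):=\gamma\inv.\gamma'$ involves only left translations, so it makes sense in $H$ as well. A group $\Gamma$ of either kind is \emph{$R$-regular} if $\delta\co P(\Gamma)\to R(I,T_1\Gamma)$ is a bijection with continuous inverse $\Evol_\Gamma$. We then put $\evol_\Gamma(\xi):=\Evol_\Gamma(\xi)(1)$, and $\exp_\Gamma$ is the restriction of $\evol_\Gamma$ to the constant functions. In a Lie group, $\delta(\gamma)=0$ only for $\gamma=1$, and
\begin{equation}\label{eq:cocycle}
\delta(\gamma\zeta)=\Ad(\zeta)\inv\delta(\gamma)+\delta(\zeta)\qquad(\gamma,\zeta\in P(\Gamma)).
\end{equation}

The next two statements are due to Gl\"ockner (see \cite[5.25 and Theorems~A and~C]{Gl15}). We include their short proofs.

\begin{lemma}\label{lem:global}
Let $\Gamma$ be a Fr\'echet--Lie group. If $\delta\co P(\Gamma)\to R(I,\Lie(\Gamma))$ is a local diffeomorphism at $1$, then it is a diffeomorphism. Thus $\Gamma$ is $R$-regular with a smooth evolution map.
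\end{lemma}
\begin{proof}
By Lemma~\ref{lem:unif}, the operators $\Ad(\zeta)^{\pm1}$ are continuous on $R(I,\Lie(\Gamma))$. Hence \eqref{eq:cocycle} shows that $\delta$ is a local diffeomorphism at every $\zeta$. It also shows that $\delta(\gamma)=\delta(\zeta)$ forces $\delta(\gamma\zeta\inv)=0$, so $\delta$ is injective. Given $\xi$, the functions $s\mapsto\frac1m\xi(\frac{j+s}{m})$, $0\le j<m$, are all close to $0$ for large $m$, hence of the form $\delta(\gamma_j)$. The curve $\gamma(\frac{j+s}{m}):=\gamma_0(1)\cdots\gamma_{j-1}(1)\gamma_j(s)$ then satisfies $\delta(\gamma)=\xi$.
\end{proof}

\begin{prop}\label{prop:banach}
A Banach--Lie group $\Gamma$ is $R$-regular with a smooth evolution map.
\end{prop}
\begin{proof}
The usual formula for the differential of $\exp_\Gamma$ gives
\begin{equation}\label{eq:Phi}
\Phi_\Gamma(\xi):=\delta(\exp_\Gamma\circ J\xi)=\sum_{k\ge0}\frac{(-\ad J\xi)^k\,\xi}{(k+1)!}.
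\end{equation}
This power series on the Banach space $R(I,\Lie(\Gamma))$ has infinite radius of convergence, and its linear term is the identity. By the Inverse Function Theorem, $\Phi_\Gamma$ is a local diffeomorphism at $0$, so Lemma~\ref{lem:global} applies.
\end{proof}

The following facts are needed only in the last two lines of the proof of Theorem~\ref{thm:D}. The \emph{commutator property} means that, for all $x,y\in\Lie(\Gamma)$ and uniformly for $t$ in compact subsets of $[0,\infty[$,
$$\big(\exp(\tfrac{\sqrt t}{n}x)\exp(\tfrac{\sqrt t}{n}y)\exp(-\tfrac{\sqrt t}{n}x)\exp(-\tfrac{\sqrt t}{n}y)\big)^{n^2}\to\exp(t[x,y]).$$

\begin{theorem}[{\cite[Theorems~G, H and~I]{Gl15}}]\label{thm:Gl}
Consider the class of $R$-regular Fr\'echet--Lie groups with a smooth evolution map.
\begin{enumerate}
\item It is closed under Lie group extensions that admit smooth local sections.
\item Its members have the strong Trotter and commutator properties.
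\end{enumerate}
\end{theorem}

\subsection{Smooth vectors \texorpdfstring{(\cite[\S\S4--5]{Ne10})}{}}\label{sec:vectors}
A \emph{Banach $G$-module} is a Banach space $E$ with a linear action $\rho$ of $G$ that is continuous on $G\times E$. Let $E^\infty$ be the space of vectors with a smooth orbit map, and put $d\rho(x)v:=\frac{d}{dt}\big|_{t=0}\rho(\exp_Gtx)v$ for $x\in\g$ and $v\in E^\infty$. The topology of $E^\infty$ is defined by the seminorms
$$p_0(v):=\norm v,\qquad p_k(v):=\sup_{\norm{x_1},\dots,\norm{x_k}\le1}\norm{d\rho(x_1)\cdots d\rho(x_k)v}\quad(k\ge1).$$

\begin{theorem}[{\cite[Theorem~4.4 and Proposition~5.4]{Ne10}}]\label{thm:Ne}
For a Banach $G$-module $E$, the space $E^\infty$ is a Fr\'echet space and the action $G\times E^\infty\to E^\infty$ is smooth.
\end{theorem}

\section{\texorpdfstring{$R$}{R}-regularity of \texorpdfstring{$H$}{H} and product formulas}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}.

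\subsection{\texorpdfstring{$R$}{R}-regularity of \texorpdfstring{$H$}{H}}

\begin{lemma}\label{lem:cont}
The map $G\times\n\to\n$, $(g,v)\mapsto\dot\pi(g)v$, is continuous.
\end{lemma}
\begin{proof}
Write $B_r$ for the open ball of radius $r$ about $0$ in $\n$. Choose $r$ such that $\exp_N$ maps $B_{2r}$ diffeomorphically onto an open set, with inverse $\log$. Choose an open identity neighbourhood $O\subseteq G$ and $\varepsilon>0$ with $\pi(O)\exp_N(B_\varepsilon)\subseteq\exp_N(B_r)$. For $g\in O$, the connected set $\dot\pi(g)B_\varepsilon$ contains $0$, and by \eqref{eq:nat} it contains no vector of norm $r$. So it lies in $B_r$, and $\dot\pi(g)v=\log(\pi(g)\exp_Nv)$ is continuous on $O\times B_\varepsilon$. Scaling $v$ and translating $g$ gives continuity everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Differentiating the left translations of $H$ gives $(a,g).(v,x)=(a.\dot\pi(g)v,\,g.x)$. Hence, for $(a,b)\in P(N)\times P(G)$,
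$$\delta(a,b)=\big(\dot\pi(b)\inv\delta(a),\ \delta(b)\big).$$
By Lemmas~\ref{lem:unif} and~\ref{lem:cont}, the maps $(b,\alpha)\mapsto\dot\pi(b)^{\pm1}\alpha$ send $P(G)\times R(I,\n)$ continuously into $R(I,\n)$. With Proposition~\ref{prop:banach} for $G$ and $N$, this shows that $\delta\co P(H)\to R(I,\hh)$ has the continuous inverse
\begin{equation}\label{eq:evolH}
\Evol_H(\alpha,\beta)=\big(\Evol_N(\dot\pi(b)\alpha),\ b\big),\qquad\text{where } b=\Evol_G(\beta).\qedhere
\end{equation}
\end{proof}

In particular, $\exp_H$ is continuous and is given by
\begin{equation}\label{eq:expH}
\exp_H(v,x)=\big(\evol_N(\sigma),\ \exp_Gx\big),\qquad\text{where }\sigma(s)=\dot\pi(\exp_Gsx)v.
\end{equation}

\subsection{Product formulas in \texorpdfstring{$H$}{H}}\label{sec:trotter}
Put $e(v,x):=(\exp_Nv,\exp_Gx)$. This map $e\co\hh\to H$ is a local diffeomorphism at $0$, with the identity as differential. Thus a map $\gamma\co I\to H$ with $\gamma(0)=1$ is differentiable at $0$ if and only if
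\begin{equation}\label{eq:diff}
\gamma(s)=e(s\,y(s))\quad\text{for small }s\ge0,\qquad\text{with } y \text{ continuous at }0,
\end{equation}
and then $\gamma'(0)=y(0)$.

\begin{lemma}\label{lem:product}
If $\gamma_1,\gamma_2\co I\to H$ start at $1$ and are differentiable at $0$, then so is $\gamma_1\gamma_2$, and $(\gamma_1\gamma_2)'(0)=\gamma_1'(0)+\gamma_2'(0)$.
\end{lemma}
\begin{proof}
Write $\gamma_j=(a_j,b_j)$, so that $\gamma_1\gamma_2=(a_1\cdot\pi(b_1)a_2,\ b_1b_2)$. For small $s$ we have $a_2(s)=\exp_N(s\,v(s))$ with $v(s)\to a_2'(0)$ as $s\to0$. By \eqref{eq:nat},
$$\pi(b_1(s))a_2(s)=\exp_N\big(s\,\dot\pi(b_1(s))v(s)\big),$$
and $\dot\pi(b_1(s))v(s)\to a_2'(0)$ by Lemma~\ref{lem:cont}. So $\pi(b_1)a_2$ has derivative $a_2'(0)$ at $0$. Now apply the chain rule to the multiplications of the Lie groups $N$ and $G$.
\end{proof}

\begin{prop}\label{prop:power}
If $y_n\to y$ in $\hh$, then $e(y_n/n)^n\to\exp_H(y)$.
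\end{prop}
\begin{proof}
Write $y_n=(v_n,x_n)$ and $y=(v,x)$, and consider the step functions
$$\sigma_n(s):=\dot\pi\big(\exp_G(\tfrac{\lfloor ns\rfloor}{n}x_n)\big)v_n.$$
The evolution of a step function ends at the ordered product of the exponentials of its steps. Hence the rule $(a,g)^n=(a\cdot\pi(g)a\cdots\pi(g^{n-1})a,\ g^n)$ and \eqref{eq:nat} give
$$e(y_n/n)^n=\Big(\prod_{k=0}^{n-1}\exp_N\big(\tfrac1n\sigma_n(\tfrac kn)\big),\ \exp_Gx_n\Big)=\big(\evol_N(\sigma_n),\ \exp_Gx_n\big).$$
Since $(\frac{\lfloor ns\rfloor}{n}x_n,v_n)\to(sx,v)$ uniformly in $s\in I$, Lemmas~\ref{lem:unif} and~\ref{lem:cont} show that $\sigma_n$ converges uniformly to the function $\sigma$ in \eqref{eq:expH}. As $\evol_N$ is continuous, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:product}, $\gamma:=\gamma_1\cdots\gamma_m$ has the form \eqref{eq:diff}, with $y(0)=\sum_j\gamma_j'(0)$. Let $t_n\to t$ in $[0,\infty[$. For large $n$ we have $\gamma(t_n/n)=e(y_n/n)$, where $y_n:=t_n\,y(t_n/n)\to t\,y(0)$. Proposition~\ref{prop:power} and the continuity of $\exp_H$ yield
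$$\exp_H(t_n\,y(0))\inv\,\gamma(t_n/n)^n\to1.$$
This holds for every convergent sequence $(t_n)$, so $\exp_H(t\,y(0))\inv\gamma(t/n)^n\to1$ uniformly for $t$ in compact sets.
\end{proof}

\section{The group \texorpdfstring{$N^\infty$}{of smooth elements}}

In this section we prove Theorems~\ref{thm:C} and~\ref{thm:D}. The letter $M$ always denotes a Fr\'echet manifold.

\subsection{\texorpdfstring{$G$}{G}-smooth maps}

\begin{definition}
A \emph{$G$-manifold} is a Banach manifold $X$ with a continuous action of $G$ by diffeomorphisms. A map $f\co M\to X$ is \emph{$G$-smooth} if
$$\widehat f\co G\times M\to X,\quad(g,m)\mapsto g\cdot f(m)$$
is smooth.
\end{definition}

This property is local on $M$ and implies that $f$ is smooth. Since $\widehat f(g_0g,m)=g_0\cdot\widehat f(g,m)$, it suffices to check that $\widehat f$ is smooth on a neighbourhood of $\{1\}\times M$.

\begin{lemma}\label{lem:inverse}
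Let $\Phi\co X\to X'$ be a smooth equivariant map of $G$-manifolds that restricts to a diffeomorphism $O\to O'$ between open subsets. A map $f\co M\to O$ is $G$-smooth if and only if $\Phi\circ f$ is.
\end{lemma}
\begin{proof}
We have $\widehat{\Phi\circ f}=\Phi\circ\widehat f$, which gives one implication. If $\Phi\circ f$ is $G$-smooth, then $f$ is continuous. So $\widehat f\,\inv(O)$ is an open neighbourhood of $\{1\}\times M$, and on it $\widehat f=(\Phi|_O)\inv\circ\widehat{\Phi\circ f}$ is smooth.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $E$ be a Banach $G$-module. The $G$-smooth maps $M\to E$ are exactly the smooth maps $M\to E^\infty$.
\end{lemma}
\begin{proof}
Smooth maps into $E^\infty$ are $G$-smooth by Theorem~\ref{thm:Ne}. Conversely, let $f$ be $G$-smooth, with $M$ open in a Fr\'echet space $Y$. Then $df\co M\times Y\to E$ is $G$-smooth as well, because $\widehat{df}$ is a partial derivative of $\widehat f$. In particular, $f$ and $df$ take values in $E^\infty$.

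Fix $k\ge0$ and $m_0\in M$. Being an iterated derivative of $\widehat f$, the map
$$F(m,x):=d\rho(x_1)\cdots d\rho(x_k)f(m)$$
is smooth on $M\times\g^k$, and it is $k$-linear in $x$. Let $D$ denote differentiation in $m$. For $j=1,2$, the continuous map $(m,x,u)\mapsto D^jF(m,x)(u,\dots,u)$ vanishes at $(m_0,0,0)$. By homogeneity in $x$ and $u$, there is a continuous seminorm $q$ on $Y$ such that its norm is at most $q(u)^j$ whenever $m$ is near $m_0$ and all $\norm{x_i}\le1$. As $DF(m_0,x)u=d\rho(x_1)\cdots d\rho(x_k)df(m_0,u)$, Taylor's formula gives, for $u$ near $0$,
$$p_k\big(f(m_0+u)-f(m_0)\big)\le q(u),\qquad p_k\big(f(m_0+u)-f(m_0)-df(m_0,u)\big)\le q(u)^2.$$
So, as a map into $E^\infty$, $f$ is continuous and has directional derivative $df$. The same applies to the $G$-smooth maps $df$, $d(df)$, and so on. Hence $f\co M\to E^\infty$ is smooth.
\end{proof}

\subsection{The Lie group structure on \texorpdfstring{$N^\infty$}{the smooth elements}}
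By Lemma~\ref{lem:cont}, $\n$ is a Banach $G$-module, and by \eqref{eq:nat} the map $\exp_N$ is equivariant. Since $G$ acts on $N$ by automorphisms, the $G$-smooth maps $M\to N$ form a group under pointwise multiplication. They take values in $N^\infty$ and include the constant maps with value in $N^\infty$. If $f$ is $G$-smooth and $b\co M\to G$ is smooth, then $\pi(b)f$ is $G$-smooth, since $\pi(g)\pi(b(m))f(m)=\widehat f(gb(m),m)$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $V\subseteq\n$ be an open ball about $0$ that $\exp_N$ maps diffeomorphically onto an open set $U$, with inverse $\log$. Let $a\in N^\infty$. By Lemmas~\ref{lem:inverse} and~\ref{lem:linear}, for every map $f\co M\to aU$,
\begin{equation}\label{eq:chart}
f\text{ is $G$-smooth}\iff\log(a\inv f)\text{ is a smooth map into }\n^\infty.
\end{equation}
Taking for $M$ a point, we see that
$$\varphi_a\co V\cap\n^\infty\to aU\cap N^\infty,\quad v\mapsto a\exp_Nv$$
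is a bijection. Taking $M=V\cap\n^\infty$, we see that $\varphi_a$ is $G$-smooth. Applying \eqref{eq:chart} to $\varphi_{a'}$ on the open set $\varphi_{a'}\inv(aU)$, we see that $\varphi_a\inv\circ\varphi_{a'}$ is smooth. So the maps $\varphi_a\inv$ form an atlas of $N^\infty$. The resulting manifold is Hausdorff, because its inclusion into $N$ is continuous.

If $f\co M\to N^\infty$ is either smooth or $G$-smooth, then the sets $f\inv(aU)$ form an open cover of $M$. Thus \eqref{eq:chart} shows that
$$\text{a map }M\to N^\infty\text{ is smooth if and only if it is $G$-smooth.}$$
Apply the remarks preceding the proof to the projections of $N^\infty\times N^\infty$ and of $G\times N^\infty$. They show that $(a_1,a_2)\mapsto a_1a_2\inv$ and $(g,a)\mapsto\pi(g)a$ are smooth. Finally, $\varphi_1$ is a restriction of $\exp_N$, and a Lie group structure is determined by a chart at the identity.
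\end{proof}

\subsection{\texorpdfstring{$R$-regularity of $N^\infty$ and $H^\infty$}{R-regularity of the smooth elements}}
If $E$ is a Banach $G$-module, then so is $R(I,E)$ for the pointwise action, by Lemma~\ref{lem:unif}. We identify its smooth vectors by means of the classical interpolation argument of Landau.

\begin{lemma}\label{lem:RE}
We have $R(I,E)^\infty=R(I,E^\infty)$ as Fr\'echet spaces.
\end{lemma}
\begin{proof}
The evaluations $R(I,E)\to E$ are continuous, linear and equivariant. Hence each $\alpha\in R(I,E)^\infty$ takes values in $E^\infty$, and
\begin{equation}\label{eq:pk}
p_k(\alpha)=\sup_{t\in I}p_k(\alpha(t))\qquad(k\ge0).
\end{equation}
Step functions with values in $E^\infty$ are smooth vectors of $R(I,E)$. By \eqref{eq:pk} and the completeness of $R(I,E)^\infty$, so are all elements of $R(I,E^\infty)$, and the two topologies agree on them.

It remains to show that each $\alpha\in R(I,E)^\infty$ has one-sided limits in $E^\infty$. By continuity of the action there are $C,r>0$ with $\norm{\rho(\exp_Gx)}\le C$ for $\norm x\le r$. For $w\in E^\infty$, $\norm x\le1$ and $0<\varepsilon\le r$, Taylor's formula reads
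$$\varepsilon\,d\rho(x)w=\rho(\exp_G\varepsilon x)w-w-\int_0^\varepsilon(\varepsilon-s)\rho(\exp_Gsx)\,d\rho(x)^2w\,ds.$$
With $w=d\rho(x_1)\cdots d\rho(x_k)v$, it gives
$$p_{k+1}(v)\le(C+1)\varepsilon\inv p_k(v)+C\varepsilon\,p_{k+2}(v)\qquad(v\in E^\infty).$$
By induction on $k$, a sequence that is bounded in $E^\infty$ and Cauchy in $E$ is Cauchy for every $p_k$, and so converges in $E^\infty$. By \eqref{eq:pk}, this applies to $(\alpha(t_n))$ for every strictly monotone sequence $(t_n)$ in $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The smooth map $\Phi_N\co R(I,\n)\to R(I,\n)$ of \eqref{eq:Phi} is equivariant, because $G$ acts on $\n$ by Lie algebra automorphisms. It restricts to a diffeomorphism $O\to O'$ between open $0$-neighbourhoods. By Lemma~\ref{lem:inverse}, both $\Phi_N|_O$ and its inverse carry $G$-smooth maps to $G$-smooth maps. By Lemmas~\ref{lem:linear} and~\ref{lem:RE}, $\Phi_N$ therefore restricts to a diffeomorphism
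$$O\cap R(I,\n^\infty)\to O'\cap R(I,\n^\infty)$$
between open $0$-neighbourhoods of $R(I,\n^\infty)$.

The inclusion $N^\infty\to N$ is a morphism of Lie groups whose differential is the inclusion $\n^\infty\to\n$, so logarithmic derivatives in $N^\infty$ can be computed in $N$. Near $0$, the diffeomorphism above is thus the expression of $\delta\co P(N^\infty)\to R(I,\n^\infty)$ in the coordinates $\xi\mapsto\exp_N\circ J\xi$. By Lemma~\ref{lem:global}, $N^\infty$ is $R$-regular with a smooth evolution map.

The same holds for $G$ by Proposition~\ref{prop:banach}, hence for the split extension $H^\infty$ by Theorem~\ref{thm:Gl}(1). Theorem~\ref{thm:Gl}(2) gives the strong Trotter and commutator properties.
\end{proof}

\end{document}
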